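\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N_0}
\newcommand{\bE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\opn}[1]{\lVert #1\rVert_{\mathcal B(\ell^p)}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mult}{Mult}

\title{Triangular truncation of Hankel matrices on sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B35; 47B37; 42A45; 46B45}
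\keywords{Hankel operators, triangular truncation, Schur multipliers, generalized Volterra operator}

\begin{document}

\begin{abstract}
By a theorem of Bonami and Bruna, based on the bilinear Hilbert transform, the lower triangular part of a bounded Hankel matrix on $\ell^2$ is bounded. Chalmoukis and Stylogiannis asked whether this holds on $\ell^p$. We prove that it fails for every $1<p<\infty$ other than $2$, and almost as badly as for arbitrary matrices: on Hankel matrices the truncation of size $n$ has norm between $c\log n/\log\log n$ and $C\log n$.

More generally, for $p\ne2$ a continuous homogeneous symbol is a Schur multiplier for Hankel matrices, or for Toeplitz matrices, only when it is a Schur multiplier for all matrices, and the norms coincide. Hence Ricard's theorem also fails on $\ell^p$, and a bounded Hankel operator may have a symbol whose generalized Volterra operator is unbounded. We also settle the weighted form of the question, and the extension problem for Schur multipliers for lower triangular matrices.
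\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$, let $\ell^p_A$ be the space of holomorphic functions in the unit disc whose Taylor coefficients form a sequence in $\ell^p=\ell^p(\bN)$. A holomorphic function $g$ gives rise to three classical operators on this space: multiplication by $g$, the \emph{generalized Volterra operator}
\[ T_gf(z)=\int_0^zf(t)g'(t)\,dt, \]
and the \emph{Hankel operator} with matrix $H_g=(\hat g(n+k))_{n,k\ge0}$. We write $\Mult(\ell^p_A)$ for the algebra of those $g$ for which the first one is bounded.

When $p=2$ we are in the Hardy space, where these operators are well understood. The multiplier algebra is $H^\infty$. Each of $T_g$ and $H_g$ is bounded exactly when $g\in BMOA$, by the theorems of Pommerenke \cite{Pom} and of Nehari and Fefferman (see \cite{Peller}). For $p\ne2$ no comparable descriptions are available, and one has to work with the matrices themselves. This is how Chalmoukis and Stylogiannis \cite{CS} proved that $T_g$ is bounded and quasi-nilpotent for all $g\in\Mult(\ell^p_A)$. They showed that certain entrywise products, unbounded on general matrices, are bounded on lower triangular ones.

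The basic entrywise operation is the \emph{triangular truncation} $\Pi$, which keeps the entries $a_{nk}$ of a matrix with $k\le n$ and replaces the others by zero. Let $\Pi_n(A)$ be the upper left $n\times n$ corner of $\Pi(A)$. On the algebra $\mathcal B(\ell^p)$ of bounded operators, $\Pi_n$ has norm of order $\log n$ \cite{KP}. On Hankel matrices in Hilbert space the logarithm disappears.

\begin{thm}[Bonami and Bruna \cite{BB}]\label{BB}
If a Hankel matrix $H$ is bounded on $\ell^2$, then so is $\Pi(H)$.
\end{thm}

This is a consequence of the Lacey--Thiele estimates for the bilinear Hilbert transform \cite{LT}; see also \cite{GG}. It was extended in \cite{BGK} to multilinear Hankel operators and to Hankel operators between different Hardy spaces. In \cite[Section 4]{CS} it is combined with Schur multipliers for lower triangular matrices to extend a theorem of Ricard \cite{Ricard}. The authors then ask whether Theorem \ref{BB} holds on $\ell^p$ for $p\neq2$, or on weighted $\ell^2$ spaces. Hankel operators on $\ell^p$ have since been studied by Arnold, Le Merdy and Zadeh \cite{ALZ}, who treat multipliers depending on $n+k$. To our knowledge the truncation problem had not been decided for any $p\ne2$ in $(1,\infty)$.

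Our main result answers it for all these exponents. Put
\[ \Theta_p(n)=\sup\big\{\opn{\Pi_n(H)}: H \text{ is a Hankel matrix},\ \opn{H}\le1\big\}. \]

\begin{thm}\label{main}
Let $1<p<\infty$, $p\ne2$. There are constants $c,C>0$, depending only on $p$, such that
\[ c\,\frac{\log n}{\log\log n}\le\Theta_p(n)\le C\log n,\qquad n\ge3. \]
Moreover, there is $g$ in the closure of the polynomials in $\Mult(\ell^p_A)$ such that $H_g$ is compact on $\ell^p$ and $\Pi(H_g)$ is unbounded on $\ell^p$.
\end{thm}

Since $\Pi$ is contractive on $\mathcal B(\ell^1)$ and $\mathcal B(\ell^\infty)$, the Bonami--Bruna theorem holds exactly for $p=1,2,\infty$.

The jump of the symbol along the diagonal is not responsible for this failure. Denote the entrywise product by $\odot$, and let
\[ \norm{S}_{\cS_p}=\sup\{\opn{S\odot A}:\opn{A}\le1\}\in[0,\infty] \]
be the \emph{Schur multiplier} norm of a matrix $S$. Define $\norm S_{\cS_p^H}$ and $\norm S_{\cS_p^T}$ by restricting $A$ to Hankel matrices $(\alpha_{n+k})$ and to Toeplitz matrices $(\alpha_{n-k})$, respectively. By the closed graph theorem, each quantity is finite if and only if $S\odot A$ is bounded for all bounded $A$ in the corresponding class.

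\begin{thm}\label{homog}
Let $1<p<\infty$, $p\ne2$. Let $m$ be continuous on $(0,\infty)$ and put $S_m=\big(m(\frac{k+1}{n+1})\big)_{n,k\ge0}$. Then
\[ \norm{S_m}_{\cS_p^H}=\norm{S_m}_{\cS_p^T}=\norm{S_m}_{\cS_p}. \]
More generally, if the entries of $S-S_m$ tend to zero as $\min(n,k)\to\infty$, then $\norm S_{\cS_p^H}$ and $\norm S_{\cS_p^T}$ are at least $\norm{S_m}_{\cS_p}$. They are infinite if $m$ has different finite limits at $0$ and at $\infty$.
\end{thm}

Two examples show how far this is from the Hilbert space theory.

\begin{exa}
For $\operatorname{Re}\lambda>0$ let $E_\lambda=\big(\frac{k+1}{k+\lambda n+1}\big)_{n,k\ge0}$. These are Schur multipliers for Hankel matrices on $\ell^2$, by \cite{Ricard} for $\lambda=1$ and by \cite{CS} in general. Theorem \ref{homog} with $m(t)=t/(t+\lambda)$ shows that none of them has this property on $\ell^p$, for any $p\ne2$ in $(1,\infty)$.
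\end{exa}

\begin{exa}
Let $\cF$ be the lower triangular matrix with entries $1-\frac k{n+1}$, $k\le n$. Take $p\ne2$ and $m(t)=\max(1-t,0)$. Theorem \ref{homog} gives a bounded Toeplitz matrix $(\alpha_{n-k})$ whose product with $\cF$ is unbounded. This product is the matrix of $z^{-1}T_g$, where $g(z)=\sum_{l\ge0}\alpha_lz^{l+1}$. On the other hand, convolution by $\alpha$ is bounded on $\ell^p(\bZ)$, so $H_g$ is bounded. Thus \emph{$H_g$ is bounded on $\ell^p$ while $T_g$ is unbounded on $\ell^p_A$}. In particular, the boundedness theorem of \cite{CS} does not extend to analytic parts of two-sided multipliers, as it does for $p=2$.
\end{exa}

\section{Hankel matrices and Schur multipliers}

We now describe the mechanism behind Theorems \ref{main} and \ref{homog}. Let $q$ be the exponent conjugate to $p$. For a finitely supported function $\kappa$ on a discrete abelian group $G$, let $\norm\kappa_{M_p}$ be the norm of convolution by $\kappa$ on $\ell^p(G)$. It equals the norm on $\ell^p(G)\times\ell^q(G)$ of the symmetric form
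\[ [\kappa](f,g)=\sum_{t,t'\in G}\kappa(t+t')f(t)g(t'). \]
In particular $\norm\kappa_{M_p}=\norm\kappa_{M_q}$. For $G=\bZ$, the Hankel matrix $H_\alpha=(\alpha_{n+k})$ and the Toeplitz matrix $(\alpha_{n-k})$ have norm at most $\norm\alpha_{M_p}$. If $\alpha$ is supported in $\bN$, then $\norm\alpha_{M_p}$ is also the norm of $\sum\alpha_nz^n$ in $\Mult(\ell^p_A)$.

The following result places an arbitrary matrix in prescribed blocks of a Hankel form. The freedom to choose the blocks gives Theorem \ref{homog}, and the bound on their length gives the rate in Theorem \ref{main}.

\begin{thm}\label{blocks}
Let $1<p<\infty$, $p\ne2$, and $0<\eps<1$. For each $N\ge3$ there is a positive integer $D$, with
\[ \log D\le C(p,\eps)\log N\,\log\log N, \]
for which the intervals $I_b=[bD,(b+1)D)\cap\bZ$ have the following property. Let $M=(M_{ji})$ be an $N\times N$ matrix, let $a_1,\dots,a_N$ be distinct integers, and let $b_1,\dots,b_N$ be distinct integers. Then there are a finitely supported sequence $\alpha$ and unit vectors $x_i\in\ell^p(I_{b_i})$, $y_j\in\ell^q(I_{a_j})$ such that
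\[ \norm\alpha_{M_p}\le(1+\eps)\opn M,\qquad [\alpha](x_i,y_j)=M_{ji}\quad(1\le i,j\le N). \]
If all $a_j$ and $b_i$ are nonnegative, then $\alpha$ is supported in $\bN$.
\end{thm}

The heart of the proof, for $p<2$, is a family of vector-valued convolution operators $B_1,\dots,B_N$ such that
\begin{equation}\label{idea}
\sum_i\norm{B_if}_p^p\le(1+\eps)^p\norm f_p^p,\qquad B_1\xi_1=\dots=B_N\xi_N=z,
\end{equation}
with unit vectors $\xi_i$ and $z$. The inequality says that no function is nearly extremal for two of the operators, and yet all of them have the same extremal value $z$. For $p=2$ this is impossible: on the Fourier side, the inequality and Cauchy--Schwarz force $\norm z_2\le(1+\eps)N^{-1/2}$. We first find two operators with a weak version of \eqref{idea} on the group of order three, and then take tensor products along the words of a binary code.

Amplifying a finite example by tensor powers is a classical device; compare Oberlin's work on asymmetric convolution norms \cite{Oberlin}. We also use the mutually unbiased bases given by quadratic phases \cite{WF}, and a passage from finite groups to $\bZ$ in the style of de Leeuw and Jodeit \cite{dL,Jodeit}.

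The test matrix will be the discrete Hilbert transform $\cH_N$, with entries $1/(j-i)$ for $1\le i\ne j\le N$ and zero diagonal. By M.~Riesz's theorem and a direct summation,
\begin{equation}\label{hilbert}
\opn{\cH_N}\le C(p),\qquad \opn{\Pi(\cH_N)}\ge\frac1N\sum_{1\le i<j\le N}\frac1{j-i}\ge\log N-1.
\end{equation}

\subsection{Extension of Schur multipliers for lower triangular matrices}
For a lower triangular $S$, define $\norm S_{\cS_p^L}$ like $\norm S_{\cS_p}$, but testing only on lower triangular matrices. It is asked in \cite[Section 2.1]{CS} whether every $S$ of finite norm is the lower triangular part of a Schur multiplier. The answer is yes, by a duality argument independent of the rest of the paper. For $p=2$, compare \cite{PPS}.

\begin{prop}
Let $1<p<\infty$ and $\norm S_{\cS_p^L}\le1$. Then $S=\Pi(T)$ for some $T$ with $\norm T_{\cS_p}\le1$.
\end{prop}

\begin{proof}
Let $D_x$ denote the diagonal matrix with diagonal $x$. For a finitely supported matrix $B$, let $\norm B_*$ be the infimum of $\opn A\norm x_p\norm y_q$ over all factorizations $B=D_yAD_x$ with finitely supported $A,x,y$.

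This is a seminorm. Indeed, let $B_l=D_{y_l}A_lD_{x_l}$ for $l=1,2$, normalized so that $\opn{A_l}=1$ and $\norm{x_l}_p^p=\norm{y_l}_q^q=t_l$. Put
\[ x=(|x_1|^p+|x_2|^p)^{1/p},\qquad y=(|y_1|^q+|y_2|^q)^{1/q},\qquad A=\sum_lD_{y_l/y}A_lD_{x_l/x}, \]
with $0/0=0$. Then $A$ is a contraction by H\"older's inequality, $B_1+B_2=D_yAD_x$, and $\norm x_p\norm y_q=t_1+t_2$.

If $B=D_yAD_x$ is lower triangular, then $A$ becomes lower triangular once we replace by zero the rows where $y$ vanishes and the columns where $x$ vanishes. Hence the sum of the entries of $S\odot B$ is at most $\norm B_*$ in modulus. By the Hahn--Banach theorem this functional extends, with the same bound, to all finitely supported matrices. The extension is given by a matrix $T$ with $\Pi(T)=S$ and $|\inner{(T\odot A)x}{y}|\le\opn A\norm x_p\norm y_q$.
\end{proof}

\subsection*{Notation}
Pairings $\inner\cdot\cdot$ are bilinear. We write $\bZ_k=\bZ/k\bZ$, $\delta_t$ for the indicator of a point, $\tau_t$ for convolution by $\delta_t$, and $\check f(t)=f(-t)$. Constants $c,C>0$ may vary from line to line and depend only on the exponents and on $\eps$.

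\section{Proof of the main theorems}

In the first three lemmas $1<p<2$. Fix $r\in(p,2)$ and let $s$ be its conjugate exponent, so that $2<s<q$. The group $K=\bZ_3$ carries the uniform probability, with mean $\bE$.

\begin{lem}\label{base}
There is $\vartheta\in(0,1)$ with the following property. Give $\Omega=K\times\{0,1\}$ the product of the uniform probability and the weights $1-\vartheta,\vartheta$. Then there are contractions $B_+,B_-:L^p(K)\to L^r(\Omega)$ between the real spaces, commuting with the translations of $K$, such that:
\begin{enumerate}
\item $B_+\xi_+=B_-\xi_-=z$ for some unit vectors $\xi_\pm$ and some $z:\Omega\to\{-1,1\}$;
\item if $\norm{f_\pm}_p=\norm{B_\pm f_\pm}_r=1$, then the functions $|f_+|$ and $|f_-|$ are different.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta=(-1,1,1)$ and $v=3\beta-1=(-4,2,2)$. Then $\bE v=0$, $\bE v^2=8$ and $\bE\beta v=8/3$. For small $t\ne0$ put
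\[ \vartheta(t)=\frac98\cdot\frac{t\,\bE[(1+tv)^{p-1}v]}{\bE(1+tv)^p}=9(p-1)t^2+O(t^3). \]
Use this value of $\vartheta$ on $\Omega$, and define
\[ B_tf(\cdot,0)=\norm{1+tv}_p\,\bE f,\qquad B_tf(\cdot,1)=\frac{\norm{1+tv}_p}3\Big(\bE f+\frac{f-\bE f}t\Big). \]
The unit vector $\xi_t=(1+tv)/\norm{1+tv}_p$ is sent to the function $z$ given by $z(\cdot,0)=1$ and $z(\cdot,1)=\beta$. We claim that, for small $t$,
\begin{equation}\label{claim}
\norm{B_tf}_r\le\norm f_p,\ \text{ with equality only for multiples of translates of }\xi_t.
\end{equation}

If $\bE f=0$, then $\norm{B_tf}_r^r\le C|t|^{2-r}\norm f_p^r$, which is enough. Otherwise we may assume $f=1+tu$ with $\bE u=0$.

Consider large $u$ first. There is $c>0$ such that
\[ \norm{1+h}_p^r\ge1+c\min(\norm h_2^2,\norm h_2^r)\qquad\text{whenever }\bE h=0. \]
This follows from Taylor's formula near zero, homogeneity near infinity, and the strict Jensen inequality with compactness in between. For $\norm u_2\ge1$ we also have $\norm{B_tf}_r^r\le1+Ct^2\norm u_2^r$. Since $r<2$, there is $R_0$, independent of $t$, such that $\norm{B_tf}_r<\norm f_p$ whenever $\norm u_2\ge R_0$ and $t$ is small.

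For $\norm u_2\le R_0$, put $w=(1+u)/3$ and
\[ \Psi_t(u):=\frac{\norm f_p^r-\norm{B_tf}_r^r}{\vartheta(t)\norm{1+tv}_p^r}
=\frac1{\vartheta(t)}\Big(\frac{\norm{1+tu}_p^r}{\norm{1+tv}_p^r}-1\Big)+1-\bE|w|^r. \]
We have $\Psi_t(v)=0$, and $v$ is a critical point of $\Psi_t$ in the plane $\bE u=0$. Indeed, the derivative in the direction $(0,1,-1)$ vanishes by symmetry. The derivative in the direction $v$ is $8r/9-r\,\bE\beta v/3=0$, by the choice of $\vartheta(t)$. The same holds at the translates of $v$.

The first term on the right of the formula for $\Psi_t$ extends real analytically in $(t,u)$ across $t=0$, where it equals $\frac r{18}(\bE u^2-8)=\frac r2(\bE w^2-1)$. Hence $\Psi_t-\Psi_0\to0$ in $C^2$ on bounded sets, where
\[ \Psi_0(u)=\bE\varphi(w),\qquad \varphi(w)=\tfrac r2(w^2-1)+1-|w|^r. \]
By concavity of the power $r/2$, the function $\varphi$ is nonnegative and vanishes only at $\pm1$. Also $\varphi''(\pm1)=r(2-r)>0$. As $\bE w=1/3$, the zeros of $\Psi_0$ are the three translates of $v$, and its Hessian is positive definite there. So for small $t$ the function $\Psi_t$ is strictly convex on fixed balls around these points, and positive on the rest of $\{\norm u_2\le R_0\}$. The centres of the balls are critical zeros of $\Psi_t$, and \eqref{claim} follows.

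By continuity there are small $t_+>0>t_-$ with $\vartheta(t_+)=\vartheta(t_-)$. Set $B_\pm=B_{t_\pm}$ and $\xi_\pm=\xi_{t_\pm}$. The positive function $\xi_+$ attains its minimum at one point, while $\xi_-$ attains its minimum at two. With \eqref{claim}, this gives (2).
\end{proof}

We next turn the qualitative property (2) into \eqref{idea}. The next statement, and all later ones, refer to complex scalars and counting measure.

\begin{lem}\label{column}
Let $N\ge3$ and $0<\eps<1$. There are an integer $d\le C\log N$, convolution operators $B_{i,w}$ on $K^d$, and functions $\xi_i,z_w$ on $K^d$, for $1\le i\le N$ and $w\in\{0,1\}^d$, such that
\[ \sum_{i,w}\norm{B_{i,w}f}_p^p\le(1+\eps)^p\norm f_p^p\quad\text{for all }f,\qquad B_{i,w}\xi_i=z_w,\qquad \norm{\xi_i}_p^p=\sum_w\norm{z_w}_p^p=1. \]
\end{lem}

\begin{proof}
Until the last paragraph we work with real scalars and probability measures. For operators $U,U'$ from an $L^s$ space to an $L^q$ space, both over finite probability spaces, let $\Delta(U,U')$ be the least constant such that
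\[ \bE\big(\norm{Ug}_{\ell^s}\norm{U'g'}_{\ell^s}\big)^{q/2}\le\Delta(U,U')\big(\norm g_{L^s(\ell^s)}\norm{g'}_{L^s(\ell^s)}\big)^{q/2} \]
for all $g,g'$ with values in a finite-dimensional $\ell^s$ space. Then $\norm U^q\le\Delta(U,U)$, and
\begin{equation}\label{submult}
\Delta(U_1\otimes U_2,U_1'\otimes U_2')\le\Delta(U_1,U_1')\,\Delta(U_2,U_2').
\end{equation}
To see \eqref{submult}, fix the second output variable and apply the definition of $\Delta(U_1,U_1')$. Then apply the definition of $\Delta(U_2,U_2')$, regarding the $L^s$ norm in the first input variable as part of the $\ell^s$ norm.

Let $U_\pm:L^s(\Omega)\to L^q(K)$ be the transposes of $B_\pm$. We claim that
\begin{equation}\label{gap}
\Delta(U_\pm,U_\pm)\le1,\qquad \Delta_0:=\Delta(U_+,U_-)<1.
\end{equation}
Let $\mathcal C_\pm$ be the convex hull of $\{|U_\pm g|^s:g\text{ scalar},\ \norm g_s=1\}$. It is a compact subset of the unit ball of $L^{q/s}(K)$. It contains $\norm{U_\pm g}_{\ell^s}^s$ for every vector-valued $g$ of norm one. The first inequality in \eqref{gap} follows, and
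\[ \Delta_0\le\max\{\bE(u_+u_-)^{q/(2s)}:u_\pm\in\mathcal C_\pm\}\le1. \]
Suppose that the maximum is $1$. Equality in Cauchy--Schwarz gives $u_+=u_-$, of norm one. Since $q/s>1$, the space $L^{q/s}$ is strictly convex, so $u_\pm=|U_\pm g_\pm|^s$ for scalar unit vectors $g_\pm$. The functions $f_\pm=|U_\pm g_\pm|^{q-1}\operatorname{sgn}(U_\pm g_\pm)$ then satisfy
\[ \norm{f_\pm}_p=\inner{B_\pm f_\pm}{g_\pm}=1,\qquad |f_+|=|f_-|. \]
This contradicts Lemma \ref{base}(2), and proves \eqref{gap}.

Choose $d\le C\log N$ such that $e^{d/8}\ge N$ and $N^2\Delta_0^{d/(4q)}\le\eps$. By Hoeffding's inequality, a Hamming ball of radius $d/4$ occupies at most a fraction $e^{-d/8}$ of $\{+,-\}^d$. A greedy choice therefore gives $N$ words at mutual distance at least $d/4$. Let $B_i$, $U_i$ and $\xi_i$ be the tensor products of $B_\pm$, $U_\pm$ and $\xi_\pm$ along the $i$th word. Then $B_i\xi_i=z^{\otimes d}$. By \eqref{submult} and \eqref{gap}, $\norm{U_i}\le1$ and $\Delta(U_i,U_k)\le\Delta_0^{d/4}$ for $i\ne k$.

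For $F_i=U_ig_i$ we have the pointwise bound
\[ \sum_i|F_i|\le\max_i|F_i|+\sum_{i<k}|F_iF_k|^{1/2}, \]
and consequently
\[ \Big\lVert\sum_iU_ig_i\Big\rVert_q\le\big(1+N^2\Delta_0^{d/(4q)}\big)\Big(\sum_i\norm{g_i}_s^q\Big)^{1/q}. \]
By duality, and because $\Omega^d$ is a probability space,
\begin{equation}\label{col}
\sum_i\norm{B_if}_p^p\le\sum_i\norm{B_if}_r^p\le(1+\eps)^p\norm f_p^p.
\end{equation}

The inequality between the two ends of \eqref{col} extends to complex $f$: apply it to $\operatorname{Re}(e^{\mathrm i\theta}f)$ and integrate in $\theta$. Write $\Omega^d=K^d\times\{0,1\}^d$, and let $\mu(w)$ be the probability of $w\in\{0,1\}^d$. Put $B_{i,w}f=\mu(w)^{1/p}B_if(\cdot,w)$ and $z_w=\mu(w)^{1/p}z^{\otimes d}(\cdot,w)$. Since $|z|=1$, we have $\sum_w\norm{z_w}_p^p=1$. Multiplying $\xi_i$ and $z_w$ by $3^{-d/p}$ converts all the statements to counting measure.
\end{proof}

A second family of convolutions will merge many outputs into a single function.

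\begin{lem}\label{row}
Let $J\ge2$ and $0<\eps<1$. There are a prime $P\le J^C$ and convolution operators $A_1,\dots,A_J$ on $\bZ_P$ such that $\norm{A_\gamma\delta_0}_p=1$ and
\[ \Big\lVert\sum_\gamma A_\gamma f_\gamma\Big\rVert_p\le(1+\eps)\Big(\sum_\gamma\norm{f_\gamma}_p^p\Big)^{1/p}. \]
\end{lem}

\begin{proof}
For a prime $P>J$, let $A_\gamma$ be convolution by $P^{-1/p}e^{2\pi\mathrm i\gamma t^2/P}$, and put
\[ u_{\gamma,h}(t)=P^{-1/2}e^{2\pi\mathrm i\gamma(t-h)^2/P}. \]
For fixed $\gamma$ these vectors form an orthonormal basis of $\ell^2(\bZ_P)$. By the formula for Gauss sums, Hermitian products of vectors from different bases have modulus $P^{-1/2}$.

Let $\norm y_2=1$, and list the numbers $|\inner y{u_{\gamma,h}}|$ as $c_1\ge c_2\ge\cdots$. Then $\sum c_l^2=J$. With $k=\lfloor P^{1/4}\rfloor$, the Gram matrix of any $k$ of the vectors has norm at most $1+P^{-1/4}$. Hence $\sum_{l\le k}c_l^2\le1+P^{-1/4}$, and $c_l^2\le2/k$ for $l>k$. It follows that
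\[ \sum_lc_l^q\le(1+P^{-1/4})^{q/2}+J(2/k)^{(q-2)/2}. \]
Since $q>2$, Bertrand's postulate gives $P\le J^C$ for which this is at most $(1+\eps)^q$. The transposes are given by $A_\gamma^ty(h)=P^{1/2-1/p}\inner y{u_{\gamma,h}}$, and $\norm y_2\le P^{1/p-1/2}\norm y_q$ for all $y$. Therefore $\sum_\gamma\norm{A_\gamma^ty}_q^q\le(1+\eps)^q\norm y_q^q$, which is the dual of the required inequality.
\end{proof}

To return to the integers we use the transference theorem of Coifman and Weiss \cite{CW}, in the following form. If $\rho:\bZ^\nu\to\bZ$ is a homomorphism, $\kappa$ is finitely supported, and $\rho_*\kappa(n)=\sum_{\rho(t)=n}\kappa(t)$, then $\norm{\rho_*\kappa}_{M_p}\le\norm\kappa_{M_p}$.

\begin{lem}\label{lift}
Let $G=\bZ_{k_1}\times\dots\times\bZ_{k_\nu}$, let $L$ be a positive integer, and put $D=(L+2)^\nu|G|$ and $I_b=[bD,(b+1)D)\cap\bZ$. For every finitely supported $\kappa$ on $G\times\bZ$ there is a finitely supported $\alpha$ on $\bZ$, with $\norm\alpha_{M_p}\le\norm\kappa_{M_p}$, that has the following property. To functions $X,Y$ on $G$ and integers $b,a$ one can associate $x=x(X,b)$, supported in $I_b$, and $y=y(Y,a)$, supported in $I_a$, so that
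\[ \norm x_p=(1+2/L)^{\nu/p}\norm X_p,\qquad\norm y_q=\norm Y_q,\qquad[\alpha](x,y)=[\kappa](X\otimes\delta_b,Y\otimes\delta_a). \]
If $\kappa$ is supported in $G\times\bN$, then $\alpha$ is supported in $\bN$.
\end{lem}

\begin{proof}
Let $t\mapsto\bar t$ be the quotient map $\bZ^\nu\to G$, and put $C_l=(L+2)k_l$. In $\bZ^\nu$ consider the boxes
\[ Q=\prod_l[0,k_l),\quad Q'=\prod_l[Lk_l,(L+1)k_l),\quad R=\prod_l[0,Lk_l),\quad R'=\prod_l[0,C_l). \]
The function $\phi=|G|^{-1}\mathbf 1_Q*\mathbf 1_{Q'}$ is supported in $\prod_l[Lk_l,C_l)$, and its sum over each fibre of the quotient map is $1$. Set $\tilde\kappa(t,n)=\kappa(\bar t,n)\phi(t)$.

Given $f,g$ on $\bZ^\nu\times\bZ$, let $f_v$ and $g_v$ be their restrictions to $(Q-v)\times\bZ$ and $(Q'+v)\times\bZ$. The quotient map is injective on translates of $Q$, and $\phi(t+t')=|G|^{-1}\sum_v\mathbf 1_Q(t+v)\mathbf 1_{Q'}(t'-v)$. By H\"older's inequality,
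\[ |[\tilde\kappa](f,g)|\le|G|^{-1}\norm\kappa_{M_p}\sum_v\norm{f_v}_p\norm{g_v}_q\le\norm\kappa_{M_p}\norm f_p\norm g_q. \]

Now define
\[ \tilde x(t,n)=L^{-\nu/p}X(\bar t)\mathbf 1_{R'}(t)\delta_b(n),\qquad\tilde y(t,n)=L^{-\nu/q}Y(\bar t)\mathbf 1_R(t)\delta_a(n). \]
These functions have the stated norms. If $t'\in R$ and $\phi(t+t')\ne0$, then $t\in R'$. Summing first in $t$ and then over the $L^\nu$ periods in $R$, we obtain $[\tilde\kappa](\tilde x,\tilde y)=[\kappa](X\otimes\delta_b,Y\otimes\delta_a)$.

Finally, let $\rho(t,n)=\sum_lt_lC_1\cdots C_{l-1}+nD$. It maps $R'\times\{b\}$ bijectively onto $I_b$. Put $\alpha=\rho_*\tilde\kappa$, $x=\rho_*\tilde x$ and $y=\rho_*\tilde y$. The bound for $\alpha$ follows by transference, and the assertions on supports and on the norms of $x,y$ are immediate. If $t\in R'$, $t'\in R$ and $\phi(t'')\ne0$, then $|t_l+t'_l-t''_l|<C_l$ for every $l$. So $\rho(t+t'-t'',n)=0$ only when $t+t'=t''$ and $n=0$. This gives $[\alpha](x,y)=[\tilde\kappa](\tilde x,\tilde y)$.
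\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
The form $[\alpha]$ is symmetric, so the case $p>2$ follows from the case of the exponent $q$ applied to the transpose of $M$. Assume $p<2$.

Take the objects of Lemma \ref{column}. Put $J=N2^d$, and identify the pairs $(j,w)$ with $1,\dots,J$, and thereby with the elements of $\bZ_J$. Take $P$ and $A_{(j,w)}$ from Lemma \ref{row}. On $G=K^d\times\bZ_P\times\bZ_J$ define the convolution operators
\[ E_{ji}=\sum_wB_{i,w}\otimes A_{(j,w)}\otimes\tau_{(j,w)}. \]
Let $\kappa$ be the kernel on $G\times\bZ$ of $\sum_{i,j}M_{ji}\,E_{ji}\otimes\tau_{a_j+b_i}$. With each factor acting in its own variable, this operator is the composition of three steps:
\[ f_{i,w}=\tau_{b_i}B_{i,w}f,\qquad g_{j,w}=\sum_iM_{ji}f_{i,w},\qquad \kappa*f=\sum_{j,w}A_{(j,w)}\tau_{(j,w)}\tau_{a_j}g_{j,w}. \]
Give the two intermediate families the $\ell^p$ norm in all indices and variables. By Fubini's theorem and Lemmas \ref{column} and \ref{row}, the steps have norms at most $1+\eps$, $\opn M$ and $1+\eps$. Thus
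\[ \norm\kappa_{M_p}\le(1+\eps)^2\opn M. \]

The unit vector $X_i=\xi_i\otimes\delta_0\otimes\delta_0$ satisfies
\[ E_{ji}X_i=Z_j:=\sum_wz_w\otimes A_{(j,w)}\delta_0\otimes\delta_{(j,w)}. \]
The vector $Z_j$ does not depend on $i$, and $\norm{Z_j}_p=1$. Let $Y_j\in\ell^q(G)$ be the unit vector with the same support as $Z_j$ and with $\inner{Z_j}{Y_j}=1$. Looking at the variable in $\bZ_J$, we see that $\inner{E_{j'i'}X_i}{Y_j}=0$ when $j'\ne j$. As the $b_i$ are distinct,
\[ [\kappa](\check X_i\otimes\delta_{b_i},Y_j\otimes\delta_{a_j})=\sum_{a_{j'}+b_{i'}=a_j+b_i}M_{j'i'}\inner{E_{j'i'}X_i}{Y_j}=M_{ji}. \]

Apply Lemma \ref{lift} with $\nu=d+2$ and $L=\lceil2\nu/\eps\rceil$. The resulting vectors $x_i$ have the common norm $(1+2/L)^{\nu/p}\le e^\eps$. Dividing them by this number and multiplying $\alpha$ by it, we obtain the theorem with $(1+\eps)^2e^\eps$ in place of $1+\eps$, which suffices. The integer $D=(L+2)^{d+2}3^dPJ$ does not depend on $M$, $a_j$ or $b_i$. Since $d,L\le C\log N$ and $P,J\le N^C$, it satisfies $\log D\le C\log N\log\log N$.
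\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is classical. The set $\{k\le l<n\}$ is the union of its diagonal and $O(\log n)$ families of dyadic rectangles, where the rectangles of one family have disjoint rows and disjoint columns. Restriction to one such family is contractive on $\mathcal B(\ell^p)$.

For the lower bound, apply Theorem \ref{blocks} with $\eps=1/2$, $M=\cH_N$, $b_i=2i$ and $a_j=2j+1$. Then $\opn{H_\alpha}\le\norm\alpha_{M_p}\le C$. The interval $I_{b_i}$ lies to the left of $I_{a_j}$ if $i\le j$, and to its right otherwise. The vectors $x=\sum x_i$ and $y=\sum y_j$ satisfy $\norm x_p\norm y_q=N$. For $n\ge(2N+2)D$, \eqref{hilbert} gives
\[ \inner{\Pi_n(H_\alpha)x}y=\sum_{i<j}\frac1{j-i}\ge N(\log N-1). \]
For large $n$, the bound on $D$ allows a choice of $N$ with $\log N\ge c\log n/\log\log n$. For the remaining $n$ it is enough to note that $\Theta_p(n)\ge1$.

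The sequences $\alpha$ just obtained are the coefficients of polynomials that are bounded in $\Mult(\ell^p_A)$, while $\opn{\Pi(H_\alpha)}\to\infty$. By the closed graph theorem, $\Pi(H_g)$ is unbounded for some $g$ in the closure of the polynomials. For such a $g$, the operator $H_g$ is a norm limit of finite matrices, and so it is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
Let $S$ be as in the statement. Fix $\eps$ and an $N\times N$ matrix $M$. Apply Theorem \ref{blocks} with $a_j=hj$ and $b_i=hi$, where $h$ is a large integer. As $h\to\infty$, the entries of $S$ on $I_{a_j}\times I_{b_i}$ tend uniformly to $m(i/j)$. Moreover $\sup|\alpha_n|\le2\opn M$ and $\norm{x_i}_1\norm{y_j}_1\le D$, and $D$ does not depend on $h$. Therefore
\[ \inner{(S\odot H_\alpha)x_i}{y_j}=m(i/j)M_{ji}+o(1). \]
The $x_i$ are disjointly supported unit vectors, and so are the $y_j$. Hence the matrix on the left has norm at most $\opn{S\odot H_\alpha}\le(1+\eps)\norm S_{\cS_p^H}\opn M$. Since $(m(i/j))_{1\le i,j\le N}$ is the upper left corner of $S_m$, we get $\norm{S_m}_{\cS_p}\le\norm S_{\cS_p^H}$.

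For Toeplitz matrices take $b_i=-hi$ instead. Then $\check x_i$ is supported in $((hi-1)D,hiD]$ and $\sum_{n,k}\alpha_{n-k}\check x_i(k)y_j(n)=M_{ji}$, so the same argument gives $\norm{S_m}_{\cS_p}\le\norm S_{\cS_p^T}$. When $S=S_m$, the reverse inequalities are trivial.

The last assertion is the iterated limit test for Schur multipliers \cite{Bennett,Coine}, whose proof we recall. Restrict $S_m$ to the columns $k+1=h^{2i}$ and the rows $n+1=h^{2j+1}$, for $1\le i,j\le N$, and let $h\to\infty$. This gives
\[ \opn{m(\infty)\cH_N+(m(0)-m(\infty))\Pi(\cH_N)}\le\norm{S_m}_{\cS_p}\opn{\cH_N}. \]
By \eqref{hilbert}, $\norm{S_m}_{\cS_p}=\infty$ if $m(0)\ne m(\infty)$.
\end{proof}

\section{A further result}

\subsection{Weighted Hilbert spaces}
It remains to discuss the weighted half of the question in \cite{CS}. The weights considered there are the positive sequences with $\omega_{n+1}/\omega_n\to1$, and $\ell^2(\omega)$ has the norm $(\sum|x_n|^2\omega_n)^{1/2}$. In this class the answer is again negative, for a much simpler reason.

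\begin{prop}
There are a weight $\omega$ with $\omega_{n+1}/\omega_n\to1$ and a Hankel matrix $H$ such that $H$ is bounded on $\ell^2(\omega)$ and $\Pi(H)$ is not.
\end{prop}

\begin{proof}
Write $\omega=e^{2\eta}$. Then $H_\alpha$ on $\ell^2(\omega)$ is unitarily equivalent to the matrix $(e^{\eta_n-\eta_k}\alpha_{n+k})$ on $\ell^2$. We define $\eta$ on certain windows, in stages $N=3,4,\dots$, and put $\eta=0$ elsewhere.

At stage $N$, let $h'$ be the largest value of $|\eta|$ used earlier, or $0$ at the first stage. Put $h=h'+N$ and $\psi(t)=\max(h-|t|/N,0)$. Choose $b_1<a_1<\dots<b_N<a_N$ increasing so fast that:
\begin{itemize}
\item the windows of radius $Nh$ around these points are disjoint and lie beyond twice every index used earlier;
\item the sums $a_j+b_i$ are more than $2Nh$ apart.
\end{itemize}
Set $\eta_{a_j+t}=\psi(t)$ and $\eta_{b_i+t}=-\psi(t)$ for $|t|\le Nh$. The resulting sequence satisfies $\eta_{n+1}-\eta_n\to0$.

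Let $\alpha=e^{-2h}\sum_{i,j}(\cH_N)_{ji}\,\delta_{a_j+b_i}$. The nonzero entries of $H_\alpha$ involve no window of a later stage. Consider the entries of the weighted matrix whose row lies in a window around some $a_j$ and whose column lies in a window around some $b_i$. They form the direct sum over $t$ of the matrices $e^{2\psi(t)-2h}\cH_N$, whose norm is bounded independently of $N$. All other nonzero entries have $\eta_n-\eta_k\le h+h'$. They lie on at most $N^2$ antidiagonals, and so contribute at most $N^2e^{-N}\le1$ to the norm.

Thus these Hankel matrices are uniformly bounded on $\ell^2(\omega)$. After truncation, the rows $a_j$ and the columns $b_i$ of the weighted matrix form $\Pi(\cH_N)$. The result follows from \eqref{hilbert} and the closed graph theorem.
\end{proof}

Two points are left open. We do not know whether the factor $\log\log n$ can be removed from Theorem \ref{main}. It enters only through Lemma \ref{lift}, where each of about $\log N$ finite coordinates is unfolded over about $\log N$ periods. Also, the weight just constructed is not doubling, and we have not decided whether Theorem \ref{BB} holds for all doubling weights.

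\begin{thebibliography}{99}

\bibitem{ALZ} L.~Arnold, C.~Le Merdy and S.~Zadeh, \emph{Hankel operators on $L^p(\mathbb R_+)$ and their $p$-completely bounded multipliers}, Pacific J. Math. \textbf{328} (2024), no.~2; arXiv:2301.09481.

\bibitem{Bennett} G.~Bennett, \emph{Schur multipliers}, Duke Math. J. \textbf{44} (1977), 603--639.

\bibitem{BB} A.~Bonami and J.~Bruna, \emph{On truncations of Hankel and Toeplitz operators}, Publ. Mat. \textbf{43} (1999), 235--250.

\bibitem{BGK} A.~Bonami, S.~Grellier and M.~Kacim, \emph{Truncations of multilinear Hankel operators}, arXiv:math/0412296.

\bibitem{CS} N.~Chalmoukis and G.~Stylogiannis, \emph{Quasi-nilpotency of generalized Volterra operators on sequence spaces}, Results Math. \textbf{76} (2021), Paper 173; arXiv:2005.01660.

\bibitem{CW} R.~R.~Coifman and G.~Weiss, \emph{Transference Methods in Analysis}, CBMS Regional Conference Series 31, Amer. Math. Soc., 1977.

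\bibitem{Coine} C.~Coine, \emph{Schur multipliers on $\mathcal B(L^p,L^q)$}, J. Operator Theory \textbf{79} (2018); arXiv:1703.08128.

\bibitem{dL} K.~de Leeuw, \emph{On $L_p$ multipliers}, Ann. of Math. \textbf{81} (1965), 364--379.

\bibitem{GG} J.~Gasch and J.~E.~Gilbert, \emph{Triangularization of Hankel operators and the bilinear Hilbert transform}, Contemp. Math. \textbf{247}, Amer. Math. Soc., 1999.

\bibitem{Jodeit} M.~Jodeit, \emph{Restrictions and extensions of Fourier multipliers}, Studia Math. \textbf{34} (1970), 215--226.

\bibitem{KP} S.~Kwapie\'n and A.~Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{LT} M.~Lacey and C.~Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. \textbf{149} (1999), 475--496.

\bibitem{Oberlin} D.~M.~Oberlin, \emph{$M_p(G)\ne M_q(G)$ $(p^{-1}+q^{-1}=1)$}, Israel J. Math. \textbf{22} (1975), 175--179.

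\bibitem{PPS} V.~I.~Paulsen, S.~C.~Power and R.~R.~Smith, \emph{Schur products and matrix completions}, J. Funct. Anal. \textbf{85} (1989), 151--178.

\bibitem{Peller} V.~V.~Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.

\bibitem{Pom} Ch.~Pommerenke, \emph{Schlichte Funktionen und analytische Funktionen von beschr\"ankter mittlerer Oszillation}, Comment. Math. Helv. \textbf{52} (1977), 591--602.

\bibitem{Ricard} \'E.~Ricard, \emph{On a question of Davidson and Paulsen}, J. Funct. Anal. \textbf{192} (2002), 283--294.

\bibitem{WF} W.~K.~Wootters and B.~D.~Fields, \emph{Optimal state-determination by mutually unbiased measurements}, Ann. Physics \textbf{191} (1989), 363--381.

\end{thebibliography}

\end{document}
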